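\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sa}{\mathbf a}
\newcommand{\ff}{\mathbf f}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\en}{end}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Optimal bounds for Koszul cycles in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns, Conca and R\"omer bounded the regularity of the Koszul cycles $Z_t(I,M)$ when $\dim M/IM\leq 1$, over a polynomial ring of characteristic $0$ or $>t$. We prove their bound for all $t$ in every characteristic $\neq 2$ and extend it to Koszul algebras; see Theorem \ref{main}. In characteristic $2$ it fails for every $t\geq 2$; see Corollary \ref{two}. For ideals of dimension $\leq 1$, Theorem \ref{optimal} expresses the optimal bound, over any field, through the Koszul homology of the powers of the maximal ideal.
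\end{abstract}

\maketitle

\section{Introduction}

Regularity bounds for Koszul cycles yield vanishing theorems for Koszul homology, and in particular for the syzygies of Veronese rings \cite{BCR1}. Let $I$ be a homogeneous ideal of regularity $c$ in a polynomial ring $R$ over a field $K$, and let $M$ be a finitely generated graded module with $\dim M/IM\leq 1$. Bruns, Conca and R\"omer \cite[Theorem 3.5]{BCR2} proved that the Koszul cycles of homological degree $t$ satisfy
\begin{equation}\label{bound}
\reg_R Z_t(I,M)\leq t(c+1)+\reg_R M
\end{equation}
if $\chara K=0$ or $\chara K>t$. They asked whether this condition on $K$ is needed, and whether $R$ may be any Koszul algebra \cite[Question 3.6(1)]{BCR2}. We answer both questions, and then determine how far \eqref{bound} is from being optimal.

The closest later results are the following. Conca and Murai \cite{CM} showed that \eqref{bound} needs a restriction on the dimension even for $M=R$. They also proved the subadditivity $\reg Z_{s+t}(I,R)\leq \reg Z_s(I,R)+\reg Z_t(I,R)$ for $\dim R/I=0$, and Lamei and Nemati \cite{LN} extended it to dimension $1$. Both proofs use the splitting of \cite[Lemma 2.4]{BCR2} and assume characteristic $0$ or $>s+t$.

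Section \ref{notation} contains the notation and some standard facts. In Section \ref{bounds} we prove that \eqref{bound} holds \emph{for every $t$, over every Koszul algebra of characteristic $\neq 2$}, see \ref{main}. Here $c=\reg(R/I)+1$, where $\reg$ is defined by local cohomology. One cannot use $\reg_R I$ instead, see \ref{relative}. In characteristic $2$ the bound holds after adding $\max\{c-2,0\}$. The proof replaces the splitting by a filtration whose factors are controlled by $\bigwedge^2 I$, so that only $2$ has to be inverted.

Section \ref{products} deals with products of $1$-cycles. The same filtration extends \cite[Theorem 5.2]{BCR2} to all characteristics $\neq 2$, see \ref{generation}. In characteristic $2$, odd cycles in Kneser graphs are an obstruction, see \ref{odd}.

In Section \ref{sharp} we consider, for $c\geq 2$, the largest value $\Phi(t,c)$ of $\reg Z_t(I,M)-\reg M$ for ideals of dimension $\leq 1$ and regularity $\leq c$ in polynomial rings over $K$. Let $h_t$ be the top degree of $H_t(\mm^c)$ in sufficiently many variables. We show in \ref{optimal} that
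$$\Phi(t,c)=\min\{t(c+1),\ h_t+1\}\qquad\text{if }\chara K\neq 2,$$
and we give a similar formula in characteristic $2$. We obtain the following explicit statements, see \ref{two}--\ref{zero}.
\begin{itemize}
\item If $\chara K=2$, then $\Phi(t,c)\geq (t+1)c$ for $2\leq t\leq c$. So \eqref{bound} fails for every $t\geq 2$. The correction term $c-2$ is attained for $t=2,3$.
\item If $\chara K\neq 2$, then $\Phi(t,c)=t(c+1)$ for $t\leq 2c-1$.
\item If $\chara K=0$, then $\Phi(t,c)\leq tc+c\sqrt t+1$. So the excess over $tc$ is sublinear in $t$. For $c=2$ we compute $\Phi(t,c)$ for all $t$.
\end{itemize}
We do not compute $h_t$ in general; this is a problem on the syzygies of Veronese modules.

\section{Notation and standard facts}\label{notation}

Let $R$ be a standard graded $K$-algebra with maximal homogeneous ideal $\mm$. Unless otherwise stated, modules are finitely generated and graded, and ideals are homogeneous, nonzero and proper. We set $\en N=\sup\{j:N_j\neq 0\}$, $a_i(N)=\en H^i_\mm(N)$ and
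$$\reg N=\max_i\{a_i(N)+i\},\qquad \reg_R N=\sup_i\{\en\Tor_i^R(N,K)-i\}.$$
The two regularities agree over a polynomial ring. The ring $R$ is \emph{Koszul} if $\reg_R K=0$. In that case, by Avramov and Eisenbud \cite{AE},
\begin{equation}\label{ae}
\reg_R N\leq \reg N\quad\text{for every module }N.
\end{equation}

For a sequence of forms $\ff$ we write $K(\ff,M)$ for the Koszul complex, $\phi$ for its differential, and $Z_t(\ff,M)$, $B_t(\ff,M)$, $H_t(\ff,M)$ for its cycles, boundaries and homology. If $\ff$ minimally generates $I$, we write $K(I,M)$ and so on. Products and powers of submodules are taken with respect to the algebra $K(\ff,R)$ or its homology.

Suppose that $R$ is Koszul and $I$ is generated in degrees $\leq c$. The exact sequences $0\to Z_t\to K_t\to B_{t-1}\to 0$ and $0\to B_{t-1}\to Z_{t-1}\to H_{t-1}\to 0$ of $K(I,M)$, together with \eqref{ae}, give
\begin{equation}\label{step}
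\reg_R Z_t\leq\max\{tc+\reg_R M,\ \reg_R Z_{t-1}+1,\ \reg H_{t-1}+2\}.
\end{equation}

For a form $g$ of degree $d$ there is a long exact sequence \cite[1.6.13]{BH}
\begin{equation}\label{les}
\cdots\to H_t(\ff,M)\to H_t(\ff,g;M)\xrightarrow{\ \delta\ }H_{t-1}(\ff,M)(-d)\xrightarrow{\pm g}H_{t-1}(\ff,M)\to\cdots
\end{equation}
It is natural in $M$, and $\delta$ is $H(\ff,R)$-linear up to sign. If $g\in(\ff)$, then $K(\ff,g;R)$ arises from $K(\ff,R)$ by adjoining an exterior variable with zero differential. Hence in this case $H_t(\ff,M)$ is a direct summand of $H_t(\ff,g;M)$, and $H(\ff,R)$ is a quotient algebra of $H(\ff,g;R)$. The last remark does not need a grading.

Over a polynomial ring the next lemma is due to Caviglia \cite{Ca} and to Eisenbud, Huneke and Ulrich \cite{EHU}; for other rings see Chardin \cite[Section 5]{Ch}. We recall the argument.

\begin{lem}\label{tor}
If $\dim L\otimes N\leq 1$, then $\reg\Tor_i^R(L,N)\leq\reg L+\reg_R N+i$ for all $i$.
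\end{lem}

\begin{proof}
Set $s=\reg L+\reg_R N$ and $T_i=\Tor_i^R(L,N)$. Let $G$ be the minimal free resolution of $N$. For $i\in\Z$ let $W_i$ be the $i$-th homology of the tensor product of $L\otimes G$ with the \v Cech complex of $\mm$. It is filtered by subquotients of the modules $H^k_\mm(L)\otimes G_{i+k}$, so $\en W_i\leq s+i$. All $T_i$ have dimension $\leq 1$, so the other spectral sequence gives exact sequences
$$0\to H^1_\mm(T_{i+1})\to W_i\to H^0_\mm(T_i)\to 0.$$
Thus $a_0(T_i)\leq s+i$ and $a_1(T_i)\leq s+i-1$.
\end{proof}

\section{Bounds over Koszul algebras}\label{bounds}

\noindent{\bf Conventions:} In this section $R$ is Koszul, $I$ is an ideal and $c$ is an integer with $c\geq\reg(R/I)+1$. For a polynomial ring this means $c\geq\reg I$. We set $F=K_1(I,R)$ and $Y=Z_1(I,R)$, so that $I=F/Y$. By \eqref{ae}, $F$ is generated in degrees $\leq c$ and $Y$ in degrees $\leq c+1$.
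\medskip

The number $\dim N/IN$ depends only on the support of $N$. It does not increase if $N$ is replaced by a submodule or by a tensor product $L\otimes N$.

\begin{lem}\label{tensor}
Assume $\dim N/IN\leq 1$ and set $r=\reg_R N$. Then:
\begin{itemize}
\item[(a)] $\reg\Tor_i^R(R/I,N)\leq r+c-1+i$.
\item[(b)] $\reg_R(I\otimes N)\leq r+c$ and $\reg_R(Y\otimes N)\leq r+c+1$.
\item[(c)] If $\chara K\neq 2$, then $(\bigwedge^2I)\otimes N$ has dimension $\leq\dim N/IN$, and $\reg\bigl((\bigwedge^2I)\otimes N\bigr)\leq r+2c$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is a case of \ref{tor}. Part (b) follows from (a), \eqref{ae} and the exact sequences
\begin{gather*}
0\to\Tor_1^R(R/I,N)\to I\otimes N\to N\to N/IN\to 0,\\
0\to\Tor_2^R(R/I,N)\to Y\otimes N\to F\otimes N\to I\otimes N\to 0.
\end{gather*}
For (c), the map $f\wedge g\mapsto\frac12(f\otimes g-g\otimes f)$ embeds $(\bigwedge^2I)\otimes N$ as a direct summand in $I\otimes I\otimes N$. The image lies in the kernel of the multiplication $I\otimes(I\otimes N)\to I\otimes N$. So it is a direct summand of this kernel, which is $\Tor_1^R(R/I,I\otimes N)$. Now apply (a) to $I\otimes N$ and use (b).
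\end{proof}

The key step is:

\begin{lem}\label{filtration}
Assume $\chara K\neq 2$ and $\dim M/IM\leq 1$. For $t\geq 1$ the module
$$C_t=K_t(I,M)/FZ_{t-1}(I,M)$$
has a finite filtration in which every factor is a quotient of a module $L$ with $\dim L\leq\dim M/IM$ and $\reg L\leq t(c+1)+\reg_R M-2$.
\end{lem}

\begin{proof}
Set $G_k=Y^kK_{t-k}(I,M)$. Then
$$K_t(I,M)=G_0\supseteq G_1\supseteq\dots\supseteq G_{t-1}\quad\text{and}\quad G_{t-1}\subseteq FZ_{t-1}(I,M).$$
So it suffices to consider $G_k/G_{k+1}$ for $0\leq k\leq t-2$. Set
$$N_k=Y^{\otimes k}\otimes\textstyle\bigwedge^{t-k-2}F\otimes M.$$
Multiplication maps $(\bigwedge^2F)\otimes N_k$ onto $G_k$, and it maps $(Y\wedge F)\otimes N_k$ into $G_{k+1}$. Since $\bigwedge^2I=(\bigwedge^2F)/(Y\wedge F)$, the module $G_k/G_{k+1}$ is a quotient of $(\bigwedge^2I)\otimes N_k$. By \ref{tensor}(b),
$$\reg_R N_k\leq k(c+1)+(t-k-2)c+\reg_R M\leq(t-2)(c+1)+\reg_R M,$$
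and we conclude by \ref{tensor}(c).
\end{proof}

\begin{thm}\label{main}
Let $R$ be Koszul, $c\geq\reg(R/I)+1$ and $\dim M/IM\leq 1$. Set $\varepsilon=0$ if $\chara K\neq 2$, and $\varepsilon=\max\{c-2,0\}$ if $\chara K=2$. Then, for all $t\geq 0$,
\begin{align*}
\reg_R Z_t(I,M)&\leq t(c+1)+\reg_R M+\varepsilon,\\
\reg H_t(I,M)&\leq t(c+1)+\reg_R M+c-1+\varepsilon.
\end{align*}
\end{thm}

\begin{proof}
We drop $(I,M)$ from the notation and set $r=\reg_R M$ and $b_t=t(c+1)+r+\varepsilon$. Clearly $\reg_R Z_0\leq b_0$. Let $t\geq 1$ and assume $\reg_R Z_{t-1}\leq b_{t-1}$. We show that $\reg H_{t-1}\leq b_t-2$. This is the second inequality for $t-1$, and by \eqref{step} it implies the first one for $t$.

Set $E=B_{t-1}/IZ_{t-1}$. The modules in the exact sequence
$$0\to E\to Z_{t-1}/IZ_{t-1}\to H_{t-1}\to 0$$
have dimension $\leq 1$. Therefore
$$\reg H_{t-1}\leq\max\{\reg(Z_{t-1}/IZ_{t-1}),\ a_1(E)\}.$$
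By \ref{tensor}(a) the first term is at most $b_{t-1}+c-1=b_t-2$. It remains to bound $a_1(E)$. Since $E=0$ for $t=1$, let $t\geq 2$. Recall that $H^1_\mm$ is right exact on modules of dimension $\leq 1$.

Suppose $\chara K\neq 2$. We have $\phi(FZ_{t-1})=IZ_{t-1}$, so $E$ is a quotient of $C_t$. Hence $a_1(E)\leq b_t-3$ by \ref{filtration}.

Suppose $\chara K=2$. Since $IE=0$, the module $E$ is a quotient of $\bigwedge^tF\otimes M/IM$. By \ref{tensor}(a) we get $a_1(E)\leq tc+r+c-2$. This is at most $b_t-2$, because $c\leq t+\varepsilon$.
\end{proof}

Over a Koszul algebra there is no bound in terms of $t$, $\reg_R I$ and $\reg_R M$ alone:

\begin{ex}\label{relative}
Over any field let
$$Q=K[x_1,y_1,\dots,x_n,y_n]/(x_i^2,\ x_iy_i,\ y_i^2:1\leq i\leq n),\qquad y=y_1+\dots+y_n,$$
and $R=Q[z]/(z(z-y))$. The ring $R$ is Artinian, and it is Koszul since its defining quadrics form a Gr\"obner basis. Set $I=(z)$ and $M=R/(z-y)$. The ideals $(z)$ and $(z-y)$ are each other's annihilators, so $\reg_R I=1$ and $\reg_R M=0$. Moreover $Z_1(I,M)\cong(0:_Qy)(-1)$.

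The ideal $0:_Qy$ is homogeneous for the multidegree in the $x_i$ and the total degree in the $y_i$. It contains $x_1\cdots x_n$ but no proper divisor of this monomial. So $x_1\cdots x_n$ is a minimal generator, and $\reg_R Z_1(I,M)\geq n+1$.
\end{ex}

\section{Products of $1$-cycles}\label{products}

For $I=\mm^c$, $M=R$ and characteristic $0$ or $>t$, the following is contained in \cite[Theorem 5.2]{BCR2}.

\begin{thm}\label{generation}
Let $R$ be Koszul, $\chara K\neq 2$, $c\geq\reg(R/I)+1$ and $\dim M/IM=0$. Then $Z_t(I,M)=Z_1(I,R)^tM$ in all degrees $\geq t(c+1)+\reg_R M$.
\end{thm}

\begin{proof}
We keep the notation of Section \ref{bounds} and use induction on $t$, the case $t=0$ being trivial. Let $z\in Z_t$ have degree $j\geq t(c+1)+\reg_R M$. By \ref{filtration}, $C_t$ vanishes in degree $j$. So $z=\sum e_iz_i$ with $e_i\in F$ and $z_i\in Z_{t-1}$, and $\sum\phi(e_i)z_i=0$. Hence the image of $\xi=\sum e_i\otimes z_i$ in $I\otimes Z_{t-1}$ lies in $\Tor_1^R(R/I,Z_{t-1})$. This module has finite length, and it vanishes in degree $j$ by \ref{tensor}(a) and \ref{main}. Thus $\xi$ comes from $Y\otimes Z_{t-1}$, and $z\in YZ_{t-1}$. Since $Y$ is generated in degrees $\leq c+1$, the induction hypothesis applies.
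\end{proof}

From now on we fix $c\geq 2$. Let $P=K[x_1,\dots,x_n]$ and $\nn=(x_1,\dots,x_n)$. We write $\cK=K(\nn^c,P)$, with cycles $\cZ_t$, boundaries $\cB_t$ and homology $\cH_t$. The basis element of $\cK_1$ belonging to a monomial $a$ of degree $c$ is denoted by $[a]$, and this notation is extended linearly to $P_c$. The module $\cZ_1$ is generated in degree $c+1$. We define
\begin{align*}
h_t&=\max\{j:(\cH_t)_j\neq 0\text{ for some }n\},\\
p_t&=\min\{p\geq t(c+1):(\cH_t)_j=(\cH_1^t)_j\text{ for all }j\geq p\text{ and all }n\}.
\end{align*}
These numbers depend only on $t$, $c$ and $\chara K$. By \cite[Proposition 3.2]{BCR2}, in every characteristic,
\begin{equation}\label{green}
h_t\leq t(c+1)+c-1,
\end{equation}
so $p_t$ is finite. One has $h_0=c-1$ and $p_0=0$. By \ref{generation},
\begin{equation}\label{pt}
p_t=t(c+1)\quad\text{if }\chara K\neq 2.
\end{equation}

\begin{lem}\label{monotone}
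For $t\geq 1$ one has $h_t\geq h_{t-1}+c$ and $p_t\geq p_{t-1}+c$.
\end{lem}

\begin{proof}
Let $\cK'$ be the analogue of $\cK$ over $P[x]$, with $x$ a new variable. Let $b$ range over the monomials of degree $c-1$ in $P$, and fix one of them, $b_0$. Define $\theta:\cK'\to\cK$ by contracting with the dual of $[xb_0]$, and then sending $x$ and all $[a]$ with $x\mid a$ to $0$. The contraction is a derivation that anticommutes with $\phi$. So $\theta$ maps $\cB'_t$ into $\cB_{t-1}$ and $(\cZ'_1)^t$ into $\cZ_1^{t-1}$. If $w_b\in\cZ_{t-1}$ are cycles of degree $d$ with $\sum bw_b=\phi(u)$, then
$$w'=\sum[xb]w_b-xu$$
is a cycle of degree $d+c$ with $\theta(w')=w_{b_0}$.

For the first inequality, let $w_{b_0}$ represent a nonzero class of degree $h_{t-1}$, and let the other $w_b$ be $0$. Then $b_0w_{b_0}$ is a boundary for degree reasons, and $w'\notin\cB'_t$.

The second inequality is clear if $p_{t-1}=(t-1)(c+1)$. Otherwise there is a cycle $w\notin\cB_{t-1}+\cZ_1^{t-1}$ of degree $d=p_{t-1}-1\geq(t-1)(c+1)$. Then $b_0w\in\cB_{t-1}+\cZ_1^{t-1}$. As $\cZ_1^{t-1}$ is generated in degree $\leq d$, there are $\zeta_b\in\cZ_1^{t-1}$ of degree $d$ such that $b_0w+\sum b\zeta_b$ is a boundary. Take $w_{b_0}=w+\zeta_{b_0}$, and $w_b=\zeta_b$ for $b\neq b_0$. Then $w'\notin\cB'_t+(\cZ'_1)^t$.
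\end{proof}

Theorem \ref{generation} fails in characteristic $2$, even modulo boundaries:

\begin{prop}\label{odd}
Let $\chara K=2$. Then $\cH_t\neq\cH_1^t$ in degree $n$ in each of the following cases:
\begin{itemize}
\item[(a)] $2\leq t\leq c$ and $n=(t+1)c-1$;
\item[(b)] $t=3$ and $n=4c$.
\end{itemize}
\end{prop}

\begin{proof}
We use the $\Z^n$-grading. In the squarefree multidegree with support $U\subseteq\{1,\dots,n\}$, the module $\cK_s$ has a basis $\langle A_1,\dots,A_s\rangle$ indexed by the sets of $s$ pairwise disjoint $c$-subsets of $U$, which we call blocks. The differential is the sum over all deletions of one block. There are no signs. We construct a linear form $\lambda$ on $\cK_t$ in multidegree $(1,\dots,1)$ that vanishes on $\cB_t+\cZ_1^t$ but not on $\cZ_t$.

In this multidegree $\cZ_1^t$ is spanned by products $z_1\cdots z_t$, where $U_1,\dots,U_t$ is a partition of $\{1,\dots,n\}$ and
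$$z_i=\sum_{A\subseteq U_i}\alpha_i(A)\langle A\rangle,\qquad\sum_A\alpha_i(A)=0.$$
Consequently:

\smallskip
$(*)$ If $\lambda\langle A_1,\dots,A_t\rangle$ is a sum of functions each of which is independent of at least one of the arguments $A_i$, then $\lambda$ vanishes on $\cZ_1^t$.
\smallskip

In both cases $n\geq(2c+1)+(t-2)(c+1)$. Choose disjoint sets $V_0,\dots,V_{t-2}\subseteq\{1,\dots,n\}$ with $\#V_0=2c+1$ and $\#V_k=c+1$ for $k\geq 1$. Identify $V_0$ with $\Z/(2c+1)$ and set $D_i=\{ic+1,\dots,ic+c\}$ for $i\in\Z/(2c+1)$. Consecutive $D_i$ are disjoint, and
$$w_0=\sum_i\langle D_i,D_{i+1}\rangle$$
is a $2$-cycle with support $V_0$ and with an odd number of terms. For $k\geq 1$ choose distinct blocks $E_k,E'_k\subset V_k$, and let $w_k=\langle E_k\rangle+\langle E'_k\rangle$, a $1$-cycle with support $V_k$. Let $w\in\cZ_t$ be the product of $w_0w_1\cdots w_{t-2}$ and the remaining variables.

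(a) Let $\lambda\langle A_1,\dots,A_t\rangle$ be $1$ if all of $E_1,\dots,E_{t-2}$ occur among the $A_i$, and $0$ otherwise. This counts the $(t-2)$-element subsets of $\{A_1,\dots,A_t\}$ that equal $\{E_1,\dots,E_{t-2}\}$, so $(*)$ applies. There are no nonzero boundaries, as $n<(t+1)c$. Finally $\lambda(w)=2c+1\neq 0$.

(b) Choose $u\in E_1\setminus E'_1$ and $v\notin V_1$. Set $g(A)=\#(A\cap\{u,v\})$ and
$$\lambda\langle A_1,A_2,A_3\rangle=g(A_1)+g(A_2)+g(A_3).$$
Again $(*)$ applies. Four disjoint blocks cover $\{1,\dots,n\}$, so $\lambda(\phi\langle A_1,\dots,A_4\rangle)=3\cdot 2=0$. Finally $\lambda(w)=(2c+1)(g(E_1)+g(E'_1))\neq 0$.
\end{proof}

\section{The optimal bound for ideals of dimension at most one}\label{sharp}

For $t\geq 1$ and $c\geq 2$ we set
$$\Phi(t,c)=\sup\{\reg Z_t(I,M)-\reg M\},$$
where the supremum is taken over all polynomial rings $S$ over $K$, all ideals $I\subset S$ with $\dim S/I\leq 1$ and $\reg I\leq c$, and all $S$-modules $M\neq 0$. Lower bounds come from the following construction.

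\begin{prop}\label{transfer}
For every $n\geq 1$ there are a polynomial ring $S$ and a saturated ideal $I\subset S$ with $\dim S/I=1$ and $\reg I=c$ with the following property: if $\cH_t\neq\cH_1^t$ in degree $d$, then $\reg Z_t(I,S)\geq d+1$.
\end{prop}

\begin{proof}
Let $\Omega$ be the finite set of monomials of $P$ of degree $\geq c$ that are divisible by no $x_i^c$. In the standard graded ring $T=P[y_a:a\in\Omega]$ consider the inhomogeneous ideal
$$J=(x_1^c,\dots,x_n^c)+(a-y_a:a\in\Omega).$$
Its generators form a regular sequence, and $T/J\cong P/(x_1^c,\dots,x_n^c)$. Let $I\subset S=T[\ell]$ be the homogenization of $J$. Then $\ell$ is regular on $S/I$. The ring $T/J$ is spanned by the monomials of $P$ of degree $<c$ and by the $y_a$, hence by polynomials of degree $<c$. So $S/(I,\ell)$ vanishes in degrees $\geq c$. It follows that $\dim S/I=1$ and $\reg I\leq c$.

Define the $P$-algebra map $\rho:S\to P$ by $y_a\mapsto 0$ and $\ell\mapsto 1$. It does not raise degrees, and $\rho(I)=\nn^c$. Let $f_i=\phi(e_i)$ be the minimal generators of $I$. Then $\rho(f_i)\in P_c$, and $\rho(f_i)=0$ if $\deg f_i<c$. In particular some $f_i$ has degree $c$, so $\reg I=c$. Setting $\rho(e_i)=[\rho(f_i)]$, we get a map of differential algebras $\rho:K(I,S)\to\cK$ that does not raise internal degrees. We claim that
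\begin{equation}\label{image}
\rho(Z_t(I,S))\subseteq\cB_t+\cZ_1^t.
\end{equation}
Indeed, $\rho$ factors through $K(I,S)/(\ell-1)$, the Koszul complex over $T$ of a system of generators of $J$. If we append the regular sequence above to this system, the homology becomes an exterior algebra over $T/J$. The homology of $K(I,S)/(\ell-1)$ is a quotient of that algebra, so it is generated in homological degree $1$. This proves \eqref{image}.

For each monomial $a\in P_c$ choose $e_a\in K_1(I,S)$ of degree $c$ such that $\phi(e_a)=a-\ell^{c-1}y_a$ if $a\in\Omega$, and $\phi(e_a)=a$ otherwise. Then $\rho(e_a)=[a]$. Let $\sigma:\cK\to K(I,S)$ be the $P$-algebra map with $\sigma([a])=e_a$. It preserves degrees, it commutes with $\phi$ modulo $\ell$, and $\rho\sigma$ is the identity.

Now let $w\in\cZ_t$ have degree $d$, with $w\notin\cB_t+\cZ_1^t$. Then $\phi(\sigma(w))=\ell z$ for a cycle $z\in Z_{t-1}(I,S)$ of degree $d-1$. Suppose $z=\phi(u)$ with $u$ of degree $d-1$. Then $\sigma(w)-\ell u$ is a cycle, so $w-\rho(u)\in\cB_t+\cZ_1^t$ by \eqref{image}. Taking the component of degree $d$ gives a contradiction.

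So $z$ has a nonzero homology class, which is killed by $(I,\ell)$. Therefore $H^0_\mm(H_{t-1}(I,S))_{d-1}\neq 0$. Since $\dim S\geq 2$, the connecting maps
$$H^0_\mm(H_{t-1}(I,S))\to H^1_\mm(B_{t-1}(I,S))\to H^2_\mm(Z_t(I,S))$$
are injective. Thus $\reg Z_t(I,S)\geq d+1$.
\end{proof}

For the upper bound we compare $\mm$-primary ideals with $\mm^c$. Adding one generator at a time, as in part (b) below, follows \cite[Theorem 3.9]{BCR2} and \cite[Section 1]{CM}.

\begin{lem}\label{compare}
Let $S$ be a polynomial ring, and let $\ff$ be a sequence of forms of degrees between $1$ and $c$ with $\mm^c\subseteq(\ff)$. Then:
\begin{itemize}
\item[(a)] $\en H_t(\ff,M)\leq h_t+\reg M$ for every module $M$.
\item[(b)] $H_t(\ff,S)=H_1(\ff,S)^t$ in degrees $\geq p_t$.
\end{itemize}
Moreover, $H_1(\ff,S)$ is generated in degrees $\leq c+1$.
\end{lem}

\begin{proof}
The last assertion holds because $\reg(\ff)\leq c$. Let $\sa$ be the sequence of the monomials of degree $c$. By the remark after \eqref{les} it suffices to prove (a) and (b) for the sequence $\sa,\ff$.

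(a) Let $G$ be the minimal free resolution of $M$, and set $L=K(\ff,S)\otimes G$. The free module $L_i$ is generated in degrees $\leq ic+\reg M$. The module $H_t(\sa,\ff;M)=H_t(K(\sa,S)\otimes L)$ is filtered by subquotients of the $H_{t-i}(\sa,S)\otimes L_i$. We conclude since $h_{t-i}+ic\leq h_t$ by \ref{monotone}.

(b) The assertion holds for $\sa$ by definition. So it is enough to pass from a sequence $\ff$ for which it holds to $\ff,g$, where $g$ has degree $d$ with $1\leq d\leq c$. Let $t\geq 1$, and let $w\in H_t(\ff,g;S)$ have degree $\geq p_t$. By \ref{monotone}, $\delta(w)$ has degree $\geq p_{t-1}+c-d$ in $H_{t-1}(\ff,S)$. So it lies in $H_1(\ff,S)^{t-1}$, a module generated in degrees $\leq(t-1)(c+1)\leq p_{t-1}$. Hence
$$\delta(w)=\sum s_i\zeta_i\quad\text{with }s_i\in S_{c-d}\text{ and }\zeta_i\in H_1(\ff,S)^{t-1}.$$
Since $s_ig\in\mm^c\subseteq(\ff)$, the class of $s_i$ in $H_0(\ff,S)$ equals $\delta(\eta_i)$ for some $\eta_i\in H_1(\ff,g;S)$. For a suitable sign, $w\pm\sum\eta_i\zeta_i$ is killed by $\delta$. It therefore comes from $H_t(\ff,S)$, where the assertion is known.
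\end{proof}

\begin{thm}\label{optimal}
Over every field, and for all $t\geq 1$ and $c\geq 2$,
$$\Phi(t,c)=\min\{p_t,\ h_t+1\}.$$
In particular $\Phi(t,c)=\min\{t(c+1),\ h_t+1\}$ if $\chara K\neq 2$. The supremum is attained with $M=S$.
\end{thm}

\begin{proof}
Set $v_t=\min\{p_t,h_t+1\}$. Then $v_0=0$, and \ref{monotone} and \eqref{green} give
\begin{equation}\label{vt}
v_t\geq v_{t-1}+c,\qquad v_t\geq h_{t-1}+2.
\end{equation}

We first find an ideal with $\reg Z_t(I,S)\geq v_t$. If $p_t>t(c+1)$, apply \ref{transfer} with $d=p_t-1$. If $p_t=t(c+1)$, choose $n$ with $\en\cH_t=h_t$. If $\reg\cZ_t\geq t(c+1)$, take $I=\nn^c$. Otherwise $\cH_t$ is generated in degrees $\leq t(c+1)-1$, so it is nonzero in degree $d=\min\{t(c+1)-1,h_t\}=v_t-1$. As $\cH_1^t$ vanishes in this degree, \ref{transfer} applies again.

For the upper bound let $S,I,M$ be as in the definition of $\Phi$, and set $r=\reg M$. We may assume that $K$ is infinite. Choose a linear form $\ell\neq 0$ with $\dim S/(I,\ell)=0$. Then $\mm^c\subseteq(I,\ell)$, by \ref{tensor}(a) for $N=S/(\ell)$. Let $\ff$ consist of the minimal generators of $I$, followed by $\ell$.

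\medskip
\noindent{\bf Claim:} The map $\delta:H_t(\ff,M)\to H_{t-1}(I,M)(-1)$ vanishes in degrees $\geq v_t+r$.
\medskip

By \ref{compare}(a) its source vanishes in degrees $\geq h_t+1+r$. So we consider degrees $\geq p_t+r$. Let $0\to M'\to G_0\to M\to 0$ be a minimal free cover. By \ref{compare}(a) and \eqref{vt},
$$\en H_{t-1}(\ff,M')\leq h_{t-1}+r+1<p_t+r.$$
Thus $H_t(\ff,G_0)\to H_t(\ff,M)$ is surjective in these degrees. As $G_0$ is generated in degrees $\leq r$, we may assume $M=S$ and $r=0$.

By \ref{compare}, in degrees $\geq p_t$ the module $H_t(\ff,S)$ is spanned by products of a monomial and $t$ classes in $H_1(\ff,S)$ of degree $\leq c+1$. Since $p_t\geq t(c+1)$, we can distribute the monomial so that all $t$ factors have degree $\geq c+1$. The map $\delta$ sends such a factor to an element of $(I:\ell)/I\subseteq H^0_\mm(S/I)$ of degree $\geq c$, hence to $0$. So every factor comes from $H_1(I,S)$, and the product comes from $H_t(I,S)$. This proves the claim.

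Set $H=H_{t-1}(I,M)$. By the claim and \eqref{les}, $\en(0:_H\ell)\leq v_t+r-2$. Furthermore $H/\ell H$ embeds in $H_{t-1}(\ff,M)$, so $\en(H/\ell H)\leq h_{t-1}+r\leq v_t+r-2$. Since $0:_H\ell$ has finite length, \cite[Proposition 20.20]{E} gives
$$\reg H=\max\{\reg(0:_H\ell),\ \reg(H/\ell H)\}\leq v_t+r-2.$$
Now \eqref{step}, \eqref{vt} and induction on $t$ yield $\reg Z_t(I,M)\leq v_t+r$. The formula for $\chara K\neq 2$ follows from \eqref{pt}.
\end{proof}

We turn to explicit values.

\begin{cor}\label{two}
Let $\chara K=2$. Then $\Phi(2,c)=3c$ and $\Phi(3,c)=4c+1$, and
$$(t+1)c\leq\Phi(t,c)\leq(t+1)c+t-2\quad\text{for }2\leq t\leq c.$$
In particular, whenever $c>t\geq 2$, the inequality \eqref{bound} fails for $M=S$ and a saturated ideal $I$ of dimension $1$ and regularity $c$.
\end{cor}

\begin{proof}
The upper bounds are given by \ref{main}, and the lower bounds by \ref{odd} and \ref{transfer}.
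\end{proof}

\begin{cor}\label{small}
If $\chara K\neq 2$ and $1\leq t\leq 2c-1$, then $\Phi(t,c)=t(c+1)$.
\end{cor}

\begin{proof}
Take $n=2$. Then $\cZ_1\cong P(-c-1)^c$. The map $\bigwedge^t\cZ_1\to\cZ_t$ is an isomorphism, since it is one off $\nn$ and both modules are reflexive. This settles the case $t\leq c$. Furthermore $\cH_{c-1}\cong\Ext^2_P(P/\nn^c,P)(-c(c+1))$ by \cite[1.6.16]{BH}, so $h_{c-1}\geq c(c+1)-2$. By \ref{monotone} we get $h_t+1\geq tc+2c-1$ for $t\geq c-1$, and \ref{optimal} applies.
\end{proof}

In characteristic $0$ we bound $h_t$ by Garland's method \cite{Ga}, in the following form \cite[Theorem 2.5]{BS}. Let $X$ be a finite pure simplicial complex of dimension $t\geq 1$. The link of a face with $t-1$ vertices is a graph. If all these graphs are connected, and their random walk matrices have second largest eigenvalue $<1/t$, then $\widetilde H_{t-1}(X;\mathbb Q)=0$.

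\begin{cor}\label{zero}
Let $\chara K=0$ and $t\geq 1$, and let $j_t$ be the largest integer $j$ with $j(j-1)\leq tc(c-1)$. Then
$$\Phi(t,c)\leq tc+\min\{t,\ j_t+1\},$$
with equality if $c=2$. In particular, if $\dim S/I\leq 1$ and $\reg I\leq c$, then
$$\reg Z_t(I,M)\leq tc+c\sqrt t+1+\reg M.$$
\end{cor}

\begin{proof}
We show that $\cH_t$ vanishes in degree $d=tc+j$ for every $j>j_t$. Note that $j>c$. The space $(\cH_t)_d$ is a homogeneous polynomial functor of degree $d$ in $P_1$. In characteristic $0$ it vanishes for all $n$ as soon as its component of multidegree $(1,\dots,1)$ vanishes for $n=d$. This component is $\widetilde H_{t-1}(X;K)$, where the faces of $X$ are the sets of at most $t+1$ pairwise disjoint $c$-subsets of $\{1,\dots,d\}$; compare \cite{RR}.

The complex $X$ is pure of dimension $t$. The link of a face with $t-1$ vertices is the Kneser graph of the $c$-subsets of a set with $j+c$ elements. It is connected, and by \cite[Section 9.4]{GR} its random walk matrix has the eigenvalues
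$$(-1)^i\binom{j-i}{c-i}\Big/\binom jc,\qquad i=0,\dots,c.$$
The second largest is $\frac{c(c-1)}{j(j-1)}$, which is less than $1/t$. So $\widetilde H_{t-1}(X;K)=0$, and $h_t\leq tc+j_t$. Both inequalities now follow from \ref{optimal}, since $j_t\leq c\sqrt t$.

For $c=2$, $\cH_t$ is the sum of the Schur modules of the self-conjugate partitions whose size is $2t$ plus the length of their diagonal \cite{RR}. The $j\times j$ square shows that $h_t\geq 2t+j$ for $2t=j(j-1)$. By \ref{monotone} we get $h_t=2t+j_t$ for all $t\geq 1$.
\end{proof}

Theorem \ref{main} assumes only $\dim M/IM\leq 1$, whereas the upper bound in \ref{optimal} uses $\dim S/I\leq 1$. We leave the following open.

\begin{quest}
Does $\reg Z_t(I,M)\leq\Phi(t,c)+\reg M$ hold over a polynomial ring whenever $\reg I\leq c$ and $\dim M/IM\leq 1$?
\end{quest}

\end{document}
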